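\documentclass[lettersize,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\sW}{\mathsf W}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[2]{\left\langle#1,#2\right\rangle}

\begin{document}

\title{The Hardest Sources for Rate-Distortion-Perception over Networks:\\ A Sharp Progressive Self-Coupling Inequality\\ and the Failure of Gaussian Extremality}
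\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Which source is hardest to deliver to several receivers when each reconstruction must look like the source? Without a perception constraint the answer is the Gaussian, in every network. Zou, Chen, \"Ozg\"ur, and Wang recently proved that the Gaussian remains hardest for one receiver under a Wasserstein perception constraint. We show that this property does not extend to networks, and we determine what replaces it.
With unlimited common randomness and a nontrivial perception constraint, the Gaussian is hardest for a multiple-description network at all rates if and only if the network splits into separate point-to-point links. For progressive coding we prove a sharp multi-copy self-coupling inequality: every source matches the Gaussian in all layers at once if it is given $\kappa_*=1.2277\ldots$ times the rate, and no smaller constant suffices. With $L$ symmetric descriptions the corresponding factor is of order $\log L$.
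The lower bounds come from a single family of sources, uniform on binary linear codes, which is hardest for every discrete memoryless broadcast channel as the rate per dimension tends to zero. For these sources, separate source and channel coding is optimal to first order. The limiting region is expressed exactly through the capacity region of the channel, and it differs from a region achievable for the Gaussian by having an $\ell_\infty$ norm in place of an $\ell_2$ norm.
\end{abstract}

\begin{IEEEkeywords}
Broadcast channel, Gaussian extremality, multiple descriptions, rate-distortion-perception theory, self-coupling, successive refinement.
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}

Rate-distortion-perception (RDP) theory studies compression in which the reconstruction must be close to the source both in value and in law \cite{BM19,CK26}. When the two laws must agree exactly and common randomness is free, this is the information-constrained optimal transport problem of \cite{BWO23} with equal marginals. Zou, Chen, \"Ozg\"ur, and Wang \cite{ZCOW26} proved that it has a Gaussian worst case. For every centered law $\mu$ on $\R^d$ with $\E\norm X^2=d$ and every $s\in[0,1)$, there are two copies $X,Y$ of $\mu$ with
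\begin{equation}\label{eq:two-copy}
 \E\ip XY\ge ds,\qquad I(X;Y)\le d\,g(s),\qquad g(s):=-\tfrac12\log(1-s^2),
\end{equation}
and the standard Gaussian needs all of this information. They deduced that the Gaussian is the hardest source for point-to-point RDP coding with quadratic distortion and Wasserstein-2 perception. They also suggested extending the analysis to more than two copies.

In classical rate-distortion theory, the point-to-point statement is one case of a general principle. Random Gaussian codebooks achieve the Gaussian distortion on every source of the same power \cite{Lapidoth97}. Shomorony, Avestimehr, Asnani, and Weissman \cite{SAAW12,ASAW15} extended this to arbitrary memoryless networks: every distortion tuple achievable for a Gaussian source is achievable for every source with the same covariance. Their theorem justifies the Gaussian model as a worst case in network source coding. Its proof rotates a long block of the source until it looks Gaussian. Rotating back preserves squared error, but it does not restore the law of the source, so the argument does not apply under a perception constraint.

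In this work, we ask what becomes of the network principle in RDP theory. We allow unlimited common randomness, normalize the source to unit power, and write $P$ for the squared Wasserstein-2 perception tolerance. The constraint is vacuous when $P\ge1$. For every $P<1$ we obtain the following answers.
\begin{enumerate}[leftmargin=*]
\item \emph{Where the principle holds.} In a multiple-description network, the Gaussian is hardest at all rates if and only if any two receivers see equal or disjoint sets of descriptions (Theorem~\ref{thm:classification}). At $P=0$, a three-point law on the line is already a counterexample for two layers.
\item \emph{How much it fails.} Every source admits copies $X,Y_1,\ldots,Y_K$ such that
\begin{equation}\label{eq:multi-intro}
 \E\ip X{Y_k}\ge ds_k,\qquad I(X;Y_1,\ldots,Y_k)\le\kappa_*\,d\,g(s_k),\qquad k=1,\ldots,K,
\end{equation}
for any increasing targets $s_k$, where $\kappa_*=1.2277\ldots$ is the best possible constant (Theorem~\ref{thm:progressive}). This is the exact worst-case rate penalty of progressive coding. With $L$ symmetric descriptions the penalty is of order $\log L$ (Theorem~\ref{thm:penalty}).
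\item \emph{Which sources are hardest.} At low rate per dimension, uniform laws on good binary linear codes are hardest for all discrete memoryless broadcast channels simultaneously. We identify the worst-case region exactly in this limit (Theorem~\ref{thm:hardest}).
\end{enumerate}

Several earlier results concern layered coding. The Gaussian is successively refinable \cite{EC91}, and Zhang, Qian, Chen, and Khisti \cite{ZQCK21} showed that it remains so under perception constraints. Yang, Liu, Yuan, and Zhou \cite{YLYZ26} studied the two-layer region under sequence-level perfect perception and proved refinability of the Bernoulli source. Lastras and Berger \cite{LB01} bounded the classical loss from layering by an additive constant. These works compare a layered code with point-to-point codes for the same source. Our comparison is between sources on the same network, and its classical counterpart has no loss at all.

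The Gaussian has an advantage in a network because a normalized sum of independent Gaussian descriptions is again Gaussian. A receiver can therefore use everything it has received and still output the right law. If the source is uniform on nearly orthogonal codewords, a realistic output is a single codeword, and two outputs are either identical or almost unrelated. Our converse makes this precise. It extracts from any code a family of variables, each common to a set of receivers, and bounds their joint entropies from below. Marton's coding scheme \cite{Marton79} then turns these variables into a channel code. Converting a joint source-channel code into a channel code is the strategy of the separation theorems of Tian, Chen, Diggavi, and Shamai \cite{TCDS14}. To remove the channel noise we use Marton's transportation inequality \cite{Marton86}, in the spirit of the relay converse of Wu, \"Ozg\"ur, and Xie \cite{WOX17}. For the positive result \eqref{eq:multi-intro}, we apply \eqref{eq:two-copy} repeatedly to posterior laws along a schedule with a random phase. Such schedules are familiar from randomized online bidding \cite{CKNY08}.

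Section~\ref{sec:progressive} establishes the progressive inequality. Section~\ref{sec:hardest} identifies the hardest sources for broadcast channels. Section~\ref{sec:md} applies both results to multiple descriptions and proves that $\kappa_*$ is optimal. Section~\ref{sec:conclusion} lists what remains open. The appendices contain two standard coding arguments and the scalar counterexample.

\section{The progressive self-coupling inequality}\label{sec:progressive}

\subsection{Statement and consequences}

Let $\cP_d$ be the set of centered laws on $\R^d$ with $\E\norm X^2=d$. A \emph{source} is an element of $\cP_d$ for some $d$, and $\gamma=\mathcal N(0,1)$. All logarithms have base $e$. The inverse of $g$ is $\rho(r)=\sqrt{1-e^{-2r}}$. We use the following form of the two-copy inequality.

\begin{lemma}[{Zou, Chen, \"Ozg\"ur, and Wang \cite[Theorem~1]{ZCOW26}}]\label{lem:two-copy}
Let $\nu$ be a law on $\R^d$ with mean $m$ and finite covariance $\Sigma$, and let $0\le s<1$. There are $X,Y\sim\nu$ with $I(X;Y)\le d\,g(s)$ and $\E\ip{X-m}{Y-m}\ge s\Tr\Sigma$.
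\end{lemma}

This is their theorem with target $s\Sigma$, applied on the affine hull of the support if $\Sigma$ is singular. Let $x_*=1.2564\ldots$ be the positive root of $e^x=1+2x$, and set
\begin{equation}\label{eq:kappa}
 \kappa_*:=\min_{x>0}\frac{x}{2(1-e^{-x})^2}=\frac{x_*}{2(1-e^{-x_*})^2}=1.2277\ldots.
\end{equation}

\begin{theorem}[The progressive self-coupling inequality]\label{thm:progressive}
Let $\mu\in\cP_d$ and $0\le s_1\le\cdots\le s_K<1$. There are random vectors $X,Y_1,\ldots,Y_K$, each with law $\mu$, such that
\begin{equation}\label{eq:progressive}
 \E\ip X{Y_k}\ge ds_k,\qquad I(X;Y_1,\ldots,Y_k)\le\kappa_*\,d\,g(s_k),\qquad 1\le k\le K.
\end{equation}
The statement is false if $\kappa_*$ is replaced by any smaller constant.
\end{theorem}

The construction occupies the rest of this section, and optimality of the constant is proved in Section~\ref{sec:penalty}. For the standard Gaussian, a jointly Gaussian Markov chain $X-Y_K-\cdots-Y_1$ satisfies \eqref{eq:progressive} with constant $1$. For other laws the constant $1$ can fail even when $d=1$ and $K=2$.

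\begin{proposition}[A scalar obstruction]\label{prop:ternary}
Let $\mu$ put mass $2/3$ at $0$ and mass $1/6$ at each of $\pm\sqrt3$. Suppose that $s_2\to0$ and $s_1/s_2\to\lambda\in(1/2,1)$. Then, eventually, there are no $X,Y_1,Y_2\sim\mu$ with
\[
 \E[XY_k]\ge s_k\quad(k=1,2),\qquad I(X;Y_1)\le g(s_1),\qquad I(X;Y_1,Y_2)\le g(s_2).
\]
\end{proposition}

By the strict form of \eqref{eq:two-copy} in \cite{ZCOW26}, this source beats the Gaussian at either target alone. It cannot match the Gaussian at both. The proof is in Appendix~\ref{app:ternary}.

\subsection{Conditional upgrades and the staggered construction}

Fix $\mu\in\cP_d$. Let $\cR_K$ be the set of tuples $(s_k,r_k)_{k\le K}$ for which there are $X,Y_1,\ldots,Y_K\sim\mu$ with
\[
 \E\ip X{Y_k}\ge ds_k,\qquad I(X;Y_1,\ldots,Y_k)\le dr_k,\qquad 1\le k\le K.
\]
The set $\cR_K$ is convex, because mutual information is convex in the conditional law given $X$. It is also closed. Indeed, the couplings with marginals $\mu$ form a weakly compact set, on which the correlations are continuous by uniform integrability and mutual information is lower semicontinuous. Deleting or repeating a layer produces another admissible tuple.

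\begin{lemma}[Conditional upgrade]\label{lem:upgrade}
Let $(s_k,r_k)_{k\le K}\in\cR_K$ and $0\le s_K\le s'<1$. Appending the pair
\[
 \bigl(s',\,r_K+g(\varrho)\bigr),\qquad \varrho=\frac{s'-s_K^2}{1-s_K^2},
\]
gives an element of $\cR_{K+1}$.
\end{lemma}

\begin{proof}
We have $\E\norm{X-s_KY_K}^2\le d(1-s_K^2)$. For any $\zeta>0$, there is therefore a finite-valued function $V$ of $Y_K$ with $\E\norm{X-\E[X|V]}^2\le d(1-s_K^2)+\zeta$. For each value $v$, apply Lemma~\ref{lem:two-copy} with parameter $\varrho$ to $\Law(X|V=v)$. Draw $Y'$ from the resulting coupling, using only $(X,V)$. Then $Y'\sim\mu$ and
\[
 \E\norm{X-Y'}^2\le2(1-\varrho)\bigl(d(1-s_K^2)+\zeta\bigr)\le2d(1-s')+2\zeta .
\]
Hence $\E\ip X{Y'}\ge ds'-\zeta$. Since $V$ is a function of $Y_K$,
\[
 I(X;Y'|Y_1,\ldots,Y_K)\le I(X,Y_1,\ldots,Y_K;Y'|V)=I(X;Y'|V)\le d\,g(\varrho).
\]
Use the chain rule, let $\zeta\downarrow0$, and recall that $\cR_{K+1}$ is closed.
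\end{proof}

Small upgrades are expensive: the cost does not vanish as $s'\downarrow s_K>0$. Large upgrades serve the intermediate targets poorly. We therefore take large steps and randomize their position. For $u,v\in\R$, define
\begin{equation}\label{eq:schedule}
 c(u)=\frac1{1+e^{-x_*u}},\qquad
 \varrho(u)=\frac{c(u)-c(u-1)^2}{1-c(u-1)^2},\qquad
 b(v)=\int_{v-1}^vc(u)\,\dd u .
\end{equation}
The construction passes through the correlations $c(\Theta+j)$, $j\in\mathbb Z$, where the phase $\Theta$ is uniform on $[0,1)$. Each step multiplies the odds $c/(1-c)$ by $e^{x_*}$, and the step arriving at $c(u)$ costs $g(\varrho(u))$. If we stop at the last step with $\Theta+j\le v$, the average correlation is $b(v)$.

\subsection{The rate bound and Gaussian comparison}

The average cost of this schedule grows at most $\kappa_*$ times as fast as the Gaussian cost of the average correlation.

\begin{lemma}[Rate bound]\label{lem:rate}
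For every $v\in\R$,
\begin{equation}\label{eq:rate}
 g(\varrho(v))\le\kappa_*\frac{\dd}{\dd v}\,g(b(v)).
\end{equation}
\end{lemma}

\begin{proof}
Write $x=x_*$, $\tau=e^{-x}$, $c=c(v)$, $c_0=c(v-1)$, $b=b(v)$, $\varrho=\varrho(v)$, and $\ell=xb$. We have $1.256<x<1.257$, $0.284<\tau<0.286$, and $1-\tau=2x\tau$. From \eqref{eq:schedule},
\[
 1-e^{-\ell}=(1-\tau)c,\qquad c_0=\tau e^{\ell}c,\qquad b'(v)=c-c_0 .
\]
Let $\varphi(z)=(1-e^{-z})/z$. Then $b=c\,\varphi(x)/\varphi(\ell)$, $c-c_0=cx(1-b)\varphi(x-\ell)$, and $2\kappa_*=1/(x\varphi(x)^2)$. Consequently,
\begin{equation}\label{eq:Xi}
 2\kappa_*\frac{\dd}{\dd v}g(b(v))=\frac{2\kappa_*b(c-c_0)}{1-b^2}=c^2\,\Xi,\qquad
 \Xi:=\frac{\varphi(x-\ell)}{(1+b)\varphi(x)\varphi(\ell)} .
\end{equation}
We show that $\Xi\ge\xi$ and $2g(\varrho)\le c^2\xi$, where $\xi:=1+c^2/4+c^4/8$. Both steps use the following bounds, which follow from the partial fraction expansion of $\coth$:
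\begin{equation}\label{eq:coth}
 1+\frac z2+\frac{z^2}{12}-\frac{z^4}{720}\le\frac1{\varphi(z)}\le1+\frac z2+\frac{z^2}{12},\qquad z>0 .
\end{equation}

\emph{Step 1: $\Xi\ge\xi$.} The function $\varphi(z)=\int_0^1e^{-zu}\dd u$ is log-convex, and $(\log\varphi)'(x)=-1/(2x)$. Hence
\[
 \varphi(x-\ell)/\varphi(x)\ge e^{b/2}\ge1+b/2+b^2/8 .
\]
Since $\frac54b\le\ell\le1.26$, \eqref{eq:coth} gives $1/\varphi(\ell)\ge1+\ell/2+\ell^2/13\ge1+\frac58b+\frac3{25}b^2$. The product of these two lower bounds is at least $1+\frac98b+\frac59b^2+\frac18b^3$. Thus
\begin{equation}\label{eq:Xi-lower}
 \Xi-1\ge\frac{b}{1+b}\Bigl(\frac18+\frac59b+\frac18b^2\Bigr).
\end{equation}
Next consider $f(y)=2(1-\tau)y-(1+y)(1-e^{-xy})$ on $[0,1]$. It satisfies $f(0)=f(1)=f'(1)=0$, and $f''(y)=xe^{-xy}(x(1+y)-2)$ changes sign once, from negative to positive. Hence $f\ge0$. At $y=b$ this says $c\le2b/(1+b)$, which also gives $c^2\le b$. Therefore
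\[
 \xi-1=\frac{c^2}4\Bigl(1+\frac{c^2}2\Bigr)\le\frac{b^2(1+b/2)}{(1+b)^2}.
\]
Comparing with \eqref{eq:Xi-lower}, it suffices to show that $9-23b+13b^2+9b^3\ge0$. Since $b^3\ge b^2-b/4$, this polynomial is at least $9-\frac{101}4b+22b^2$, which has negative discriminant.

\emph{Step 2: $2g(\varrho)\le c^2\xi$.} Substituting $c_0=\tau c/(1-(1-\tau)c)$ into the definition of $\varrho$ gives
\[
 \frac c\varrho=1+\frac{\tau^2c}{1-(1-\tau)^2c}\ge1+4\tau^2(1-\tau)^2c^2\ge1+0.165\,c^2,
\]
where we used $4y(1-y)\le1$ with $y=(1-\tau)^2c$. On the other hand, $\xi\le11/8$, so $1/\xi\le1-\frac8{11}(\xi-1)$. By \eqref{eq:coth},
\[
 \frac{c^2}{1-e^{-c^2\xi}}\le\frac1\xi+\frac{c^2}2+\frac{c^4\xi}{12}
 \le1+\frac7{22}c^2+\frac{25}{1056}c^4\le(1+0.165\,c^2)^2\le\frac{c^2}{\varrho^2}.
\]
Thus $\varrho^2\le1-e^{-c^2\xi}$, as required. Steps 1 and 2, with \eqref{eq:Xi}, prove \eqref{eq:rate}.
\end{proof}

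\begin{proof}[Proof of the existence part of Theorem~\ref{thm:progressive}]
Zero targets are met by independent copies, so assume $s_1>0$. The function $b$ increases from $0$ to $1$; choose $v_k$ with $b(v_k)=s_k$. Fix $\Theta\in[0,1)$, put $u_j=\Theta+j$, and let $J_k$ be the largest $j$ with $u_j\le v_k$.

Start with an independent copy of $X$, and upgrade it to correlation $c(u_{-N})$ at cost $g(c(u_{-N}))$. Then apply Lemma~\ref{lem:upgrade} successively with targets $c(u_j)$, $j>-N$. Keep only the layers $J_1,\ldots,J_K$. The initial cost vanishes as $N\to\infty$, and the remaining costs are summable because $\varrho(u)\le c(u)$. Hence
\[
 \Bigl(c(u_{J_k}),\ \sum_{j\le J_k}g(\varrho(u_j))\Bigr)_{k\le K}\in\cR_K .
\]
The average of this tuple over a uniform $\Theta$ also lies in the closed convex set $\cR_K$. Since $u_{J_k}$ is uniform on $(v_k-1,v_k]$, the average correlation is $b(v_k)=s_k$. By Lemma~\ref{lem:rate}, the average cost is
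\[
 \int_{-\infty}^{v_k}g(\varrho(u))\,\dd u\le\kappa_*g(b(v_k))=\kappa_*g(s_k).\qedhere
\]
\end{proof}

\section{The hardest sources for a broadcast channel}\label{sec:hardest}

\subsection{Problem formulation and Gaussian comparison}

Let $\sW$ be a discrete memoryless broadcast channel with $K$ receivers, finite input alphabet $\mathcal T$, and finite output alphabets $\mathcal Z_k$. Put $\Lambda=\log|\mathcal T|$. Fix a source $\mu\in\cP_d$ and a bandwidth ratio $\epsilon>0$.

A code sends an i.i.d.\ block $X^n\sim\mu^{\otimes n}$ using the channel $t\le\epsilon nd$ times. All terminals share a random variable $U$, independent of the source and the channel noise. The channel input $T\in\mathcal T^t$ is a function of $(X^n,U)$. Receiver $k$ observes $Z_k\in\mathcal Z_k^t$ and outputs a function $\widehat X_k\in\R^{nd}$ of $(Z_k,U)$. Private randomness is included in $U$. For random vectors in $\R^{nd}$ we write
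\[
 \ip FG_*=\frac1{nd}\E\ip FG,\qquad\norm F_*^2=\ip FF_* .
\]
Let $\cD_\mu(\epsilon,P)$ be the closure of the set of $(D_1,\ldots,D_K)$ for which some code satisfies
\begin{equation}\label{eq:code}
 \lVert X^n-\widehat X_k\rVert_*^2\le D_k,\qquad
 \frac1{nd}W_2^2\bigl(\mu^{\otimes n},\Law(\widehat X_k)\bigr)\le P,\qquad1\le k\le K .
\end{equation}
The \emph{penalty} of the channel is
\begin{equation}\label{eq:penalty}
 \kappa(\sW,P)=\inf\bigl\{\kappa\ge1:\ \cD_\gamma(\epsilon,P)\subseteq\cD_\mu(\kappa\epsilon,P)\text{ for all sources $\mu$ and all $\epsilon>0$}\bigr\}.
\end{equation}
It is the factor of extra bandwidth that lets every source match the Gaussian. If the Gaussian is hardest, the penalty is $1$.

For the rest of this section, let $P<1$ and $\alpha=1-\sqrt P$. Without communication the best distortion is $1+\alpha^2$, and a small bandwidth reduces it by order $\sqrt\epsilon$. We record this reduction in the \emph{gain region}
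\[
 \cG_\mu(\epsilon,P)=\Bigl\{q\in\R_+^K:\ \bigl(1+\alpha^2-2\alpha\sqrt{2\epsilon}\,q_k\bigr)_{k\le K}\in\cD_\mu(\epsilon,P)\Bigr\}.
\]

Let $\cC$ be the capacity region of $\sW$ for independent messages indexed by the nonempty sets $S\subseteq\{1,\ldots,K\}$, where message $S$ must be decoded by every receiver in $S$. Rates $m_S$ are in nats per channel use, and $\sum_Sm_S\le\Lambda$ on $\cC$. Call a nonnegative random vector $B=(B_S)_S$ \emph{admissible} if $(\E B_S^2)_S\in\cC$. Define
\begin{align}
 \cQ_2&=\operatorname{cl}\Bigl\{q\in\R_+^K:\ q_k\le\E\Bigl(\sum_{S\ni k}B_S^2\Bigr)^{1/2}\text{ for all $k$, for some admissible $B$}\Bigr\},\\
 \cQ_\infty&=\operatorname{cl}\Bigl\{q\in\R_+^K:\ q_k\le\E\max_{S\ni k}B_S\text{ for all $k$, for some admissible $B$}\Bigr\}.
\end{align}
Here $B_S$ is the strength of a description sent to the receivers in $S$, and its randomness represents time sharing. In $\cQ_2$ a receiver combines all its descriptions. In $\cQ_\infty$ it uses only the strongest one. By Jensen's inequality, deterministic $B$ suffice for $\cQ_2$. For a scalar $\eta$, we write $(q-\eta)_+$ for the vector with entries $\max\{q_k-\eta,0\}$.

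\begin{theorem}[The hardest sources at low rate]\label{thm:hardest}
For all small $\epsilon>0$ there is a source $\mu_\epsilon$ with identity covariance, uniform on a binary linear code written with symbols $\pm1$, such that the following hold for every channel $\sW$ and every $P\in[0,1)$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If $q\in\cQ_\infty$, then $(q-\Lambda\sqrt{2\epsilon})_+\in\cG_\mu(\epsilon,P)$ for every source $\mu$ and every $\epsilon>0$.
\item There is a constant $C$, depending only on $\sW$ and $P$, such that for all sufficiently small $\epsilon$, every $q\in\cG_{\mu_\epsilon}(\epsilon,P)$ satisfies $(q-C\epsilon^{1/20})_+\in\cQ_\infty$.
\item If $q\in\cQ_2$, then $(q-\Lambda\sqrt{2\epsilon})_+\in\cG_\gamma(\epsilon,P)$ for every $\epsilon>0$.
\end{enumerate}
In particular, both $\bigcap_\mu\cG_\mu(\epsilon,P)$ and $\cG_{\mu_\epsilon}(\epsilon,P)$ converge to $\cQ_\infty$ in Hausdorff distance as $\epsilon\to0$.
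\end{theorem}

The codes in part (a) use separate source and channel coding, so separation is optimal to first order for the hardest sources. The theorem holds whether or not $\cC$ has a known formula.

\begin{corollary}[Lower bound on the penalty]\label{cor:penalty}
If $P<1$ and $\cD_\gamma(\epsilon,P)\subseteq\cD_\mu(\kappa\epsilon,P)$ for all $\mu$ and $\epsilon$, then $\kappa^{-1/2}\cQ_2\subseteq\cQ_\infty$.
\end{corollary}

\begin{proof}
Let $q\in\cQ_2$. By part (c) and the assumed inclusion, $\kappa^{-1/2}(q-\Lambda\sqrt{2\epsilon})_+\in\cG_{\mu_{\kappa\epsilon}}(\kappa\epsilon,P)$. Apply part (b) and let $\epsilon\to0$.
\end{proof}

\subsection{Achievability by separate coding}

We use a standard form of channel simulation; see \cite{Cuff13,SLY15}. Appendix~\ref{app:coding} includes a short proof. The $o(1)$ terms refer to $n\to\infty$.

\begin{lemma}[Simulation and exact realism]\label{lem:simulation}
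(i) Let $X,V,Y$ be random vectors with $I(X;Y|V)<r$. Suppose an encoder observes $n$ i.i.d.\ copies of $(X,V)$, a decoder observes $V^n$, and they share randomness. A message with at most $e^{nr}$ values lets both produce a sequence $Y^n$ such that $(X^n,V^n,Y^n)$ is within $o(1)$ of the i.i.d.\ law in total variation.

(ii) Let $\mu\in\cP_d$ and $X^n\sim\mu^{\otimes n}$. Suppose that $\Law(X^n,Y^n)$ is within $o(1)$, in total variation, of a coupling $\pi_n$ of $\mu^{\otimes n}$ with itself. Then $Y^n$ can be modified, without access to $X^n$, so that its law is exactly $\mu^{\otimes n}$ and $\ip{X^n}{Y^n}_*$ is within $o(1)$ of its value under $\pi_n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hardest}, parts (a) and (c)]
If a receiver obtains $Y\sim\mu^{\otimes n}$ with $\ip{X^n}Y_*\ge c$, then $\alpha Y$ meets the perception constraint and has distortion at most $1+\alpha^2-2\alpha c$. It therefore suffices to bound correlations under perfect realism. We use
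\begin{equation}\label{eq:rho-lower}
 \rho(r)\ge\sqrt{2r/(1+2r)}\ge\sqrt{2r}-2r .
\end{equation}

For (a), approximate an admissible $B$ from below. We may thus assume that $B$ takes finitely many values and that $(1+\zeta)B$ is admissible for some $\zeta>0$. Divide the $n$ source vectors into segments, one for each value $b$ of $B$, with lengths proportional to the probabilities of these values. On segment $b$, and for each $S$ with $b_S>0$, simulate the coupling of Lemma~\ref{lem:two-copy} with $s=\rho(\epsilon b_S^2)$. This takes slightly more than $d\epsilon b_S^2$ nats per vector.

Collect the indices for $S$ into one message. Adding common randomness modulo the message sizes makes the messages independent and uniform, so a channel code delivers them with vanishing error probability. On segment $b$, receiver $k$ outputs the copy with the largest $b_S$ among $S\ni k$, or an independent sample if these all vanish. By Lemma~\ref{lem:simulation}(ii) and \eqref{eq:rho-lower}, it achieves perfect realism and, in the limit, correlation at least
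\[
 \E\max_{S\ni k}\rho(\epsilon B_S^2)\ge\Bigl(\sqrt{2\epsilon}\,\E\max_{S\ni k}B_S-2\epsilon\Lambda\Bigr)_+ .
\]

For (c), let $m\in\cC$. For each $S$ with $m_S>0$, simulate $Y_S=\sqrt{2\epsilon m_S}\,X+N_S$, where the $N_S$ are independent standard Gaussians. The rate needed is $\frac12\log(1+2\epsilon m_S)<\epsilon m_S$, so the messages can be delivered as above. Let $\sigma_k=\sum_{S\ni k}m_S\le\Lambda$. Receiver $k$ normalizes $\sum_{S\ni k}\sqrt{m_S}\,Y_S$ to unit variance, or outputs an independent sample if $\sigma_k=0$. The result is standard Gaussian and has correlation $\sqrt{2\epsilon\sigma_k/(1+2\epsilon\sigma_k)}$ with $X$. Lemma~\ref{lem:simulation}(ii) and \eqref{eq:rho-lower} finish the proof.
\end{proof}

\subsection{The code source}

We need a source that is as hard to estimate as a Gaussian at low rate, but whose support is nearly orthogonal. Codes with small bias and large dual distance have both properties; such codes are classical in the study of limited independence \cite{NN93}. Put $\beta=\epsilon^{1/10}$.

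\begin{lemma}[The code source]\label{lem:source}
For all small $\epsilon$, there are $d\ge\epsilon^{-2}$ and a law $\mu_\epsilon$ with mean zero and covariance $I_d$, uniform on a linear code in $\{\pm1\}^d$, with the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Distinct codewords satisfy $|\ip y{y'}|\le\beta d$.
\item Let $X^n\sim\mu_\epsilon^{\otimes n}$, let $V$ be any random variable, and let $\xi\in\R^{nd}$ be a function of $V$ with all entries bounded in absolute value by $\beta^3/6$. Then
\begin{equation}\label{eq:DV}
 \ip{X^n}\xi_*-\tfrac12\norm\xi_*^2\le\frac{I(X^n;V)+n\log2}{nd}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a uniformly random binary generator matrix with $j=\lfloor\beta^2d/4\rfloor$ rows and $d$ columns. By Hoeffding's inequality, the probability that some nonzero message gives a word whose $\pm1$ coordinates sum to more than $\beta d$ in absolute value is at most $2^{j+1}e^{-\beta^2d/2}$. The probability that some set of at most $\beta^3d$ columns is linearly dependent is at most $2^{-j}e^{dh_b(\beta^3)}$, where $h_b$ is the binary entropy. For small $\beta$, both bounds tend to zero as $d\to\infty$. Fix a large $d$ and a matrix avoiding both events. Linearity gives (i). Any $\ell=\lfloor\beta^3d\rfloor\ge2$ coordinates of a uniform codeword are independent random signs, which gives the mean and covariance.

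Let $\theta\in\R^d$ have $\norm\theta_\infty\le\beta^3/6$, so that $\norm\theta_1\le(\ell+1)/(2e)$. The first $\ell$ moments of $\ip\theta X$ agree with those for fully independent signs. For $i>\ell$ we have $\norm\theta_1^i/i!\le(e\norm\theta_1/i)^i\le2^{-i}$. Comparing Taylor series gives
\[
 \E e^{\ip\theta X}\le e^{\norm\theta^2/2}+2\cdot2^{-\ell}\le2e^{\norm\theta^2/2}.
\]
Multiply this bound over the $n$ independent vectors, and apply the Donsker--Varadhan inequality to $\Law(X^n|V)$. This proves \eqref{eq:DV}.
\end{proof}

\subsection{Proof of the converse}

The last ingredient converts variables that several receivers nearly know into messages for those receivers. It is an instance of Marton's inner bound \cite{Marton79}, proved in Appendix~\ref{app:coding}. For a family $\cF$ of sets, write $V_\cF=(V_S)_{S\in\cF}$.

\begin{lemma}[From common variables to messages]\label{lem:marton}
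Let $U$, $(V_S)_S$, and $T\in\mathcal T^t$ be finite-valued, and let $Z_1',\ldots,Z_K'$ be obtained by sending $T$ through $\sW$ with fresh noise. Suppose that real numbers $r_S$ and $\Delta\ge0$ satisfy
\[
 \sum_{S\in\cF}r_S\le H(V_\cF|U)\quad\text{for all $\cF$},\qquad H(V_S|Z_k',U)\le\Delta\quad\text{whenever $k\in S$}.
\]
Then $\bigl((r_S-\Delta)_+/t\bigr)_S\in\cC$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hardest}, part (b)]
Consider a code for $\mu_\epsilon$ satisfying \eqref{eq:code} with $D_k=1+\alpha^2-2\alpha\sqrt{2\epsilon}\,q_k$. It suffices to treat such $q$, since $\cQ_\infty$ is closed. Adding idle channel uses, we may assume $t=\lfloor\epsilon nd\rfloor$, so that $n/t\le2\epsilon$. Implied constants depend only on $\sW$ and $P$, and $\epsilon=\beta^{10}$ is small. Every variable $V$ below depends on $X^n$ only through $(T,U)$. Hence
\begin{equation}\label{eq:budget}
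 I(X^n;V)\le I(X^n;T|U)\le t\Lambda,
\end{equation}
and the right-hand side of \eqref{eq:DV} is at most $(\Lambda+1)\epsilon$.

\emph{Step 1: Reduction to codeword outputs.} Enlarge $U$ so that receiver $k$ can sample $Y_k\sim\mu_\epsilon^{\otimes n}$ from an optimal Wasserstein coupling with $\widehat X_k$. Then $\lVert\widehat X_k-Y_k\rVert_*\le\sqrt P$. The vector $F_k=\widehat X_k-\alpha Y_k$ therefore satisfies $\ip{Y_k}{F_k}_*\ge0$. With $M_k=\E[X^n|Z_k,U]$,
\[
 D_k\ge1+\alpha^2-2\alpha\ip{X^n}{Y_k}_*+\norm{F_k}_*^2-2\ip{M_k}{F_k}_*
 \ge1+\alpha^2-2\alpha\ip{X^n}{Y_k}_*-\norm{M_k}_*^2 .
\]
Taking $\xi=\beta^3M_k/6$ in \eqref{eq:DV} gives $\norm{M_k}_*^2=O(\epsilon/\beta^3)$. Hence
\begin{equation}\label{eq:step1}
 q_k\le\ip{X^n}{Y_k}_*/\sqrt{2\epsilon}+O(\beta^2).
\end{equation}
The maps $X^n\mapsto T$ and $Z_k\mapsto Y_k$ selected by $U$ are maps between finite sets. We replace $U$ by the list of these maps, so that $U$ is finite-valued.

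\emph{Step 2: Discarding unpredictable outputs.} Let $Y_{k,i}$ be the $i$th codeword in $Y_k$, and let $\pi_{k,i}$ be its conditional law given $(T,U)$. Define
\[
 Y_{k,i}'=\begin{cases}Y_{k,i},&\pi_{k,i}(Y_{k,i})\ge\beta,\\0,&\text{otherwise}.\end{cases}
\]
The conditional mean of the discarded part is
\[
 N_{k,i}=\E[Y_{k,i}-Y_{k,i}'\,|\,T,U]=\sum_{y:\,\pi_{k,i}(y)<\beta}\pi_{k,i}(y)\,y .
\]
Its entries lie in $[-1,1]$, and $\norm{N_{k,i}}^2\le2\beta d$ by Lemma~\ref{lem:source}(i). Apply \eqref{eq:DV} with $\xi=\sqrt{\epsilon/\beta}\,N_k$. Since $X^n-(T,U)-Z_k$ is a Markov chain,
\begin{equation}\label{eq:step2}
 \ip{X^n}{Y_k-Y_k'}_*=\ip{X^n}{N_k}_*\le(\Lambda+2)\sqrt{\epsilon\beta}.
\end{equation}
Given $(T,U)$, each $Y'_{k,i}$ has at most $1+1/\beta$ possible values. Thus
\begin{equation}\label{eq:small-entropy}
 H(Y_k'|T,U)\le n\log(1+1/\beta).
\end{equation}

\emph{Step 3: Common variables and their entropies.} Let $\Gamma_i$ be the partition of the receivers according to the value of $Y_{k,i}'$. If $S$ is a class of $\Gamma_i$, let $V_{S,i}$ be the common value on $S$. Otherwise let $V_{S,i}=0$. Then $Y_k'=\sum_{S\ni k}V_S$. Set
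\[
 p_S=\frac1n\sum_{i=1}^n\Pr(S\in\Gamma_i),\qquad a_S=\frac{\ip{X^n}{V_S}_*}{\sqrt{2\epsilon}},\qquad b_S=\frac{(a_S)_+}{p_S+\beta}.
\]
By \eqref{eq:step1} and \eqref{eq:step2},
\begin{equation}\label{eq:q-a}
 q_k\le\sum_{S\ni k}a_S+O(\sqrt\beta).
\end{equation}
Taking $\xi=\sqrt{2\epsilon}\,V_S$ in \eqref{eq:DV} gives $a_S\le1+\Lambda/2$, so $b_S=O(1/\beta)$. For a family $\cF$, now take
\[
 \xi=\frac{\sqrt{2\epsilon}}{1+K\beta}\sum_{S\in\cF}b_SV_S .
\]
Its entries are $O(\beta^4)$, so \eqref{eq:DV} applies. For each $i$, the nonzero vectors $V_{S,i}$ are at most $K$ distinct codewords. Lemma~\ref{lem:source}(i) therefore gives $\lVert\sum_{S\in\cF}b_SV_S\rVert_*^2\le(1+K\beta)\sum_{S\in\cF}p_Sb_S^2$. Using $a_Sb_S=b_S^2(p_S+\beta)$, we obtain
\begin{equation}\label{eq:entropy}
 \frac{\epsilon nd}{1+K\beta}\sum_{S\in\cF}b_S^2(p_S+\beta)\le I(X^n;V_\cF)+n\log2\le H(V_\cF|U)+n\log2 .
\end{equation}
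The last inequality holds because $U$ is independent of $X^n$. The first inequality and \eqref{eq:budget} also give
\begin{equation}\label{eq:b-bounds}
 p_Sb_S^2=O(1),\qquad\beta b_S=O(\sqrt\beta).
\end{equation}

\emph{Step 4: Removing the channel noise.} The variables $V_S$ were defined from one run of the channel. Let $Z_1',\ldots,Z_K'$ come from a second run with the same input and fresh noise. We claim that
\begin{equation}\label{eq:wringing}
 H(V_S|Z_k',U)\le\Delta\quad(k\in S),\qquad\text{with }\Delta=O(\beta^4)\,t .
\end{equation}
Marton's inequality \cite{Marton86} states that a law $Q'$ and a product law $Q$ on $\mathcal Z_k^t$ have a coupling with expected Hamming distance at most $\sqrt{t\,\mathrm{KL}(Q'\|Q)/2}$. Apply it to $Q'=\Law(Z_k|T,U,Y_k')$ and $Q=\Law(Z_k|T)$. The average divergence is $H(Y_k'|T,U)$. By \eqref{eq:small-entropy} and Jensen's inequality, we get $Z_k^\circ$ such that $(T,U,Y_k',Z_k^\circ)$ has the law of $(T,U,Y_k',Z_k')$, and the expected fraction of positions where $Z_k^\circ$ and $Z_k$ differ is at most
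\[
 \omega=\sqrt{\epsilon\log(1+1/\beta)} .
\]
The vector $Y_k'$ is determined by $(Z_k,U)$ and $n$ bits marking the discarded codewords. Applying Fano's inequality to each position gives
\[
 H(Y_k'|Z_k',U)\le H(Y_k'|Z_k,U)+H(Z_k|Z_k^\circ)\le n\log2+t\bigl(h_b(\omega)+\omega\log|\mathcal Z_k|\bigr).
\]
For $k\in S$, the variable $V_S$ is determined by $Y_k'$ and $\Gamma_1,\ldots,\Gamma_n$. These partitions have entropy at most $nK\log K$. Since $n/t\le2\epsilon$ and $h_b(\omega)=O(\beta^4)$, \eqref{eq:wringing} follows.

\emph{Step 5: The channel code.} By \eqref{eq:entropy} and \eqref{eq:wringing}, Lemma~\ref{lem:marton} applies with
\[
 r_S=\frac{t\,p_Sb_S^2}{1+K\beta}-n\log2 .
\]
Together with \eqref{eq:b-bounds}, it gives $m\in\cC$ with $0\le p_Sb_S^2-m_S\le O(\beta)$. Let $J$ be an independent uniform index in $\{1,\ldots,n\}$. Set $B_S=\sqrt{m_S/p_S}$ if $p_S>0$ and $S\in\Gamma_J$, and $B_S=0$ otherwise. Then $\E B_S^2=m_S$, so $B$ is admissible. Each receiver belongs to exactly one class of $\Gamma_J$. Hence
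\[
 \E\max_{S\ni k}B_S=\sum_{S\ni k}\sqrt{p_Sm_S}\ge\sum_{S\ni k}p_Sb_S-O(\sqrt\beta)\ge\sum_{S\ni k}a_S-O(\sqrt\beta),
\]
where the last step uses $p_Sb_S\ge a_S-\beta b_S$ and \eqref{eq:b-bounds}. Since $\sqrt\beta=\epsilon^{1/20}$, \eqref{eq:q-a} completes the proof.
\end{proof}

\section{Gaussian extremality with multiple descriptions}\label{sec:md}

\subsection{Problem formulation and Gaussian comparison}

A \emph{multiple-description network} has $L$ noiseless descriptions. Description $l$ carries a nonnegative integer number of bits, equal to $R_l$ nats, per use. Receiver $k$ observes the descriptions in an \emph{access set} $A_k\subseteq\{1,\ldots,L\}$. This is a deterministic broadcast channel. Write $R(A)=\sum_{l\in A}R_l$. The network is \emph{progressive} if $L=K$ and $A_k=\{1,\ldots,k\}$. It is \emph{symmetric} if all $R_l$ equal some $R>0$ and there is one receiver for each nonempty set of descriptions.

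\begin{theorem}[Where the Gaussian is hardest]\label{thm:classification}
Fix access sets $A_1,\ldots,A_K$ and $P\ge0$. The inclusion $\cD_\gamma(\epsilon,P)\subseteq\cD_\mu(\epsilon,P)$ holds for all description rates, all $\epsilon>0$, and all sources $\mu$ if and only if $P\ge1$ or any two access sets are equal or disjoint.
\end{theorem}

\begin{theorem}[Worst-case penalties]\label{thm:penalty}
Let $0\le P<1$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item The supremum of $\kappa(\sW,P)$ over all progressive networks equals $\kappa_*$.
\item The symmetric network with $L$ descriptions satisfies
\[
 \tfrac14H_L\le\kappa(\sW,P)\le\kappa_*H_L,\qquad H_L=1+\tfrac12+\cdots+\tfrac1L .
\]
\end{enumerate}
\end{theorem}

Three facts are used in the proofs. First, sending on each description a message for all receivers that observe it shows that
\begin{equation}\label{eq:cutset}
 \bigl(\sqrt{R(A_k)}\bigr)_{k\le K}\in\cQ_2 .
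\end{equation}
Second, every $D\in\cD_\gamma(\epsilon,P)$ obeys the point-to-point Gaussian bound \cite{ZQCK21}
\begin{equation}\label{eq:p2p}
 D_k\ge D_G(\epsilon R(A_k),P),\qquad D_G(r,P):=e^{-2r}+\bigl(1-\rho(r)-\sqrt P\bigr)_+^2 .
\end{equation}
Indeed, $M=\E[X^n|Z_k,U]$ has $\norm M_*\le\rho(\epsilon R(A_k))$ by the classical rate-distortion converse, and $\lVert\widehat X_k\rVert_*\ge1-\sqrt P$. Thus $D_k\ge1-\norm M_*^2+(1-\sqrt P-\norm M_*)_+^2$, which is decreasing in $\norm M_*$.

Third, we use the endpoint scaling of \cite{ZCOW26}. Let $\mu$ be any source, and suppose $Y\sim\mu^{\otimes n}$ has $\ip{X^n}Y_*\ge\rho(r)$. Then $\max\{\rho(r),1-\sqrt P\}\,Y$ meets the perception constraint and has distortion at most $D_G(r,P)$. By \eqref{eq:p2p}, a source therefore matches the Gaussian whenever every receiver $k$ can approach correlation $\rho(\epsilon R(A_k))$ with perfect realism.

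\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
If any two access sets are equal or disjoint, each distinct set can be coded separately. Lemmas~\ref{lem:two-copy} and~\ref{lem:simulation} then give the required correlations. This is the point-to-point theorem of \cite{ZCOW26}.

For $P\ge1$ the statement is the classical one \cite{ASAW15}, and we recall a proof. Let $O$ be a shared Haar rotation of $\R^{nd}$, and let $\chi$ be the norm of an independent standard Gaussian vector. Then $G=\chi\,OX^n/\norm{X^n}$ is standard Gaussian, where a fixed unit vector replaces $X^n/\norm{X^n}$ if $X^n=0$. By the law of large numbers, $\norm{G-OX^n}_*\to0$. Apply repetitions of a Gaussian code to $G$, and let each receiver output its conditional mean of $X^n$. The distortion is asymptotically no larger than that of the Gaussian code. It is also at most $1$, so the perception constraint holds.

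Now let $P<1$, and suppose that two access sets intersect without being equal. Label them so that $l_1\in A_1\cap A_2$ and $l_2\in A_2\setminus A_1$. Put one bit on each of $l_1,l_2$ and none elsewhere. Measure rates in bits, which rescales $\cQ_2$ and $\cQ_\infty$ by the same factor. For an admissible $B$, let
\[
 b_1=\max_{S\ni1}B_S,\qquad b_2=\max_{S\ni2,\,S\not\ni1}B_S,\qquad b=\max\{b_1,b_2\}.
\]
The cut-set bounds give $\E b_1^2\le1$ and $\E(b_1^2+b_2^2)\le2$. Considering separately the cases $b=b_1$ and $b=b_2$, we find
\[
 (b_1-1)^2+(b-\sqrt2)^2+\min\{b_1,b_2\}^2\ge\tfrac12(\sqrt2-1)^2 .
\]
The left-hand side equals $2b_1^2+b_2^2+3-2b_1-2\sqrt2\,b$. Taking expectations shows that every $q\in\cQ_\infty$ satisfies
\[
 q_1+\sqrt2\,q_2\le3-\tfrac14(\sqrt2-1)^2 .
\]
The point \eqref{eq:cutset} has $(q_1,q_2)=(1,\sqrt2)$ and violates this bound. Corollary~\ref{cor:penalty}, with $\kappa=1$, shows that the inclusion fails.
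\end{proof}

\subsection{Proof of the penalty bounds}\label{sec:penalty}

\begin{proof}[Proof of Theorem~\ref{thm:penalty}(a) and of optimality in Theorem~\ref{thm:progressive}]
Consider a progressive network. Receivers with $R(A_k)=0$ use independent samples. For the others, take the coupling of Theorem~\ref{thm:progressive} with $s_k$ slightly below $\rho(\epsilon R(A_k))$. Simulate $Y_1,Y_2,\ldots$ in order by Lemma~\ref{lem:simulation}, with the earlier layers as side information. By the chain rule, the first $k$ messages need less than $\kappa_*\epsilon R(A_k)$ nats per dimension. Written consecutively, they fit into the first $k$ descriptions at bandwidth ratio $\kappa_*\epsilon$. Hence $\kappa(\sW,P)\le\kappa_*$. A smaller constant in \eqref{eq:progressive} would improve this bound in the same way, so the following lower bound also proves optimality in Theorem~\ref{thm:progressive}.

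Choose $h>0$ with $e^{2h}$ rational. Choose the rates so that $u_k=\sqrt{R(A_k)}$ satisfies $u_{k+1}=e^hu_k$, and put $u_{K+1}=e^hu_K$. For an admissible $B$, let $b_j=\max\{B_S:\min S=j\}$. Receiver $k$ can decode every message intended for an earlier receiver. Thus $\sum_{j\le k}\E b_j^2\le u_k^2$, and summation by parts gives
\begin{equation}\label{eq:abel}
 \E\sum_{j=1}^K\frac{b_j^2}{u_j^2}\le K(1-e^{-2h})+e^{-2h}\le2hK+1 .
\end{equation}
Let $w_k=1/u_k-1/u_{k+1}$. Let $1=j_1<j_2<\cdots<j_m$ consist of $1$ and the indices at which the running maximum of $(b_j)$ increases, and set $j_{m+1}=K+1$. By \eqref{eq:kappa}, $(1-e^{-y})^2\le y/(2\kappa_*)$ for all $y\ge0$. The Cauchy--Schwarz inequality gives
\[
 \sum_{k=1}^Kw_k\max_{j\le k}b_j=\sum_{i=1}^m\frac{b_{j_i}}{u_{j_i}}\bigl(1-e^{-h(j_{i+1}-j_i)}\bigr)
 \le\Bigl(\sum_{j=1}^K\frac{b_j^2}{u_j^2}\Bigr)^{1/2}\Bigl(\frac{hK}{2\kappa_*}\Bigr)^{1/2}.
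\]
Since $\max_{S\ni k}B_S\le\max_{j\le k}b_j$, \eqref{eq:abel} shows that every $q\in\cQ_\infty$ satisfies
\[
 \sum_kw_kq_k\le\sqrt{(2hK+1)hK/(2\kappa_*)} .
\]
By \eqref{eq:cutset} and Corollary~\ref{cor:penalty}, this applies to $q_k=u_k/\sqrt\kappa$ for every $\kappa>\kappa(\sW,P)$. The left-hand side is then $K(1-e^{-h})/\sqrt\kappa$. Hence
\[
 \kappa(\sW,P)\ge\kappa_*\,\frac{(1-e^{-h})^2}{h^2}\cdot\frac{2hK}{2hK+1}.
\]
Let $K\to\infty$ and then $h\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:penalty}(b)]
For the upper bound we use priority encoding \cite{ABELS96}. Build the progressive code from part (a) with $L$ layers of $\kappa_*\epsilon R$ nats per dimension each. Spread layer $k$ over the descriptions with an $(L,k)$ maximum distance separable code. Each description then carries $\kappa_*H_L\epsilon R$ nats per dimension. Any $k$ descriptions determine the first $k$ layers, which give correlation approaching $\rho(\epsilon kR)$. Thus $\kappa(\sW,P)\le\kappa_*H_L$.

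For the lower bound, identify each receiver with its access set. Let $\phi_S(k)$ be the fraction of the $k$-element access sets that belong to $S$. Put $\omega_S=\max_k\phi_S(k)/k$, and call a maximizing $k$ the level of $S$. We claim that
\begin{equation}\label{eq:smdc}
 \sum_S\omega_Sm_S\le R\qquad\text{for all }m\in\cC .
\end{equation}
The argument follows the converse for symmetrical multilevel diversity coding \cite{RYH97}. Consider a channel code of length $t$, and let $Z_A$ be the contents of the descriptions in $A$. Let $\mathbf J_k$ collect the messages of level at most $k$, with $\mathbf J_0$ empty. Write $h_k(\mathbf J)$ for the average of $H(Z_A|\mathbf J)/k$ over $|A|=k$. Han's inequality \cite{Han78} gives $h_k(\mathbf J_k)\ge h_{k+1}(\mathbf J_k)$ for $k<L$. Since the messages are independent, Fano's inequality gives
\[
 h_k(\mathbf J_{k-1})-h_k(\mathbf J_k)\ge t\sum_{S\text{ of level }k}\frac{\phi_S(k)}k\,m_S-o(t).
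\]
Summing over $k$ and using $h_1(\mathbf J_0)\le tR$ proves \eqref{eq:smdc}.

Let $B$ be admissible and $a>0$. For an access set $A$ of size $k$,
\[
 \max_{S\ni A}B_S\le a\sqrt k+\sum_{S\ni A}(B_S-a\sqrt k)_+ .
\]
Let $\bar q_k$ be the average of $\E\max_{S\ni A}B_S$ over these sets. Then $\bar q_k\le a\sqrt k+k\sum_S\omega_S\E(B_S-a\sqrt k)_+$. For $y\ge0$, monotonicity of the summand gives
\[
 \sum_{k\ge1}k^{-1/2}(y-a\sqrt k)_+\le\int_0^{y^2/a^2}(yu^{-1/2}-a)\,\dd u=y^2/a .
\]
Combining these bounds with \eqref{eq:smdc} and taking $a=\sqrt{R/H_L}$, we obtain
\[
 \sum_{k=1}^Lk^{-3/2}\bar q_k\le aH_L+R/a=2\sqrt{RH_L}.
\]
The same bound holds for the corresponding averages of any $q\in\cQ_\infty$. By \eqref{eq:cutset} and Corollary~\ref{cor:penalty}, it applies with $\bar q_k=\sqrt{kR/\kappa}$ for every $\kappa>\kappa(\sW,P)$. Hence $H_L\sqrt{R/\kappa}\le2\sqrt{RH_L}$, that is, $\kappa\ge H_L/4$.
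\end{proof}

\section{Conclusion}\label{sec:conclusion}

Under a perception constraint and with unlimited common randomness, the Gaussian is a valid worst-case model for a single link, but not for receivers with overlapping, unequal access to the descriptions. Every other source can recover the Gaussian performance in progressive coding with about $22.8\%$ more rate, and some sources need all of it. With many descriptions the extra rate is unbounded. At low rate, linear codes take over the role that the Gaussian plays in the classical theory: one family of them is hardest for every broadcast channel.

Several questions are left open. Theorem~\ref{thm:hardest} describes the worst-case region only as $\epsilon\to0$, and we do not know it at a fixed positive rate. The two constants in Theorem~\ref{thm:penalty}(b) do not match. Our sharp examples have growing dimension, and the best constant in Theorem~\ref{thm:progressive} for scalar sources is known only to lie in $(1,\kappa_*]$. Finally, limiting common randomness also weakens the Gaussian benchmark, so the comparison in that setting needs a separate analysis.

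\appendices

\section{Two coding lemmas}\label{app:coding}

\begin{proof}[Proof of Lemma~\ref{lem:simulation}]
For (i), let $f_n$ be the density of $P_{Y|XV}^{\otimes n}$ with respect to $P_{Y|V}^{\otimes n}$. Put $\lambda=e^{nr'}$, where $I(X;Y|V)<r'<r$. Using the shared randomness, both terminals generate $\lfloor e^{nr}\rfloor$ candidates from $P_{Y|V}^{\otimes n}(\cdot|V^n)$, independently given $V^n$. The encoder accepts each candidate with probability $\min\{1,f_n/\lambda\}$. It sends the first accepted index, or the index $1$ if there is none.

Given $(X^n,V^n)$, let $a=\int\min\{f_n,\lambda\}\,\dd P_{Y|V}^{\otimes n}$. The law of large numbers for $\log f_n$ shows that $a\to1$ in probability. An accepted candidate has density $\min\{f_n,\lambda\}/a$, which is within $1-a$ of the target in total variation. The probability of accepting no candidate is at most $\exp(-a\lfloor e^{nr}\rfloor/\lambda)$. Both errors vanish on average.

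For (ii), pass $Y^n$ through a maximal coupling of its law with $\mu^{\otimes n}$. This changes $Y^n$ with probability $o(1)$. The new pair is therefore within $o(1)$ of $\pi_n$ and has the same marginals. Under either law, $\frac1n|\ip{X^n}{Y^n}|\le\frac1{2n}(\norm{X^n}^2+\norm{Y^n}^2)$. The right-hand side is uniformly integrable, being the mean of two averages of i.i.d.\ integrable variables. The two correlations thus differ by $o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:marton}]
Give rate zero to each $S$ with $r_S\le\Delta$, and consider only the remaining sets. Choose $\zeta>0$ with $2\zeta<r_S-\Delta$ for all of them. We use $N$ blocks of $t$ channel uses. Draw $U^N$ i.i.d. For each $S$, draw an independent codebook from $P_{V_S|U}^{\otimes N}(\cdot|U^N)$, arranged in $e^{N(r_S-\Delta-2\zeta)}$ bins of $e^{N\tilde r_S}$ words each, where $\tilde r_S=H(V_S|U)-r_S+\zeta$. Message $S$ selects a bin.

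The multivariate covering lemma \cite[Lemma~8.2]{EGK11} states that the selected bins contain a tuple jointly typical with $U^N$, with probability tending to one, provided that
\[
 \sum_{S\in\cF}\tilde r_S>\sum_{S\in\cF}H(V_S|U)-H(V_\cF|U)\qquad\text{for every nonempty }\cF .
\]
The first hypothesis gives these inequalities. The encoder finds such a tuple and draws the channel inputs from the conditional law of $T$ given $U$ and the tuple. Receiver $k$ looks, for each $S\ni k$, for a word that is jointly typical with its output and $U^N$. Given $U^N$, the words in wrong bins are independent of that output. By the packing lemma \cite[Lemma~3.1]{EGK11}, the bin is recovered if the total codebook rate is below $I(V_S;Z_k'|U)$. This rate equals $H(V_S|U)-\Delta-\zeta$, so the second hypothesis suffices. Fix a good realization of the randomness and let $\zeta\downarrow0$.
\end{proof}

\section{A scalar source that is harder than the Gaussian}\label{app:ternary}

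We prove Proposition~\ref{prop:ternary}. The law $\mu$ has the same first five moments as $\gamma$. With $h(x)=(x^2-1)/\sqrt2$, the functions $1,x,h$ form an orthonormal basis of $L^2(\mu)$, and $\E[X^2h(X)]=\sqrt2$.

We first show that a self-coupling meeting the Gaussian benchmark is rigid. Suppose $X,Y\sim\mu$, $\E[XY]\ge s$, and $I(X;Y)\le g(s)$. We claim that, as $s\to0$,
\begin{equation}\label{eq:rigid}
 I(X;Y)\ge g(s)-O(s^6),\qquad\E[X|Y]=sY+O(s^3),\qquad\E[h(X)|Y]=s^2h(Y)+O(s^3).
\end{equation}
Put $u=\E[X|Y]$ and $v=\E[h(X)|Y]$. The conditional density of $X$ given $Y$, relative to $\mu$, is $1+ux+vh(x)$. Every value of $Y$ has probability at least $1/6$, so Pinsker's inequality gives $u,v=O(s)$ pointwise. Expand
\[
 (1+z)\log(1+z)-z=\frac{z^2}2-\frac{z^3}6+\frac{z^4}{12}-\frac{z^5}{20}+O(z^6)
\]
at $z=ux+vh(x)$, and use the symmetry of $\mu$. This gives
\begin{equation}\label{eq:expansion}
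 I(X;Y)=\tfrac12\E u^2+\tfrac12\E\bigl(v-u^2/\sqrt2\bigr)^2+O\bigl(\E[|v|^3+u^2v^2+u^4|v|+u^6]\bigr).
\end{equation}
The error is $O(s\,\E v^2+s^6)$. Also $\E u^2\ge(\E[uY])^2\ge s^2$, while $g(s)=s^2/2+s^4/4+O(s^6)$. Hence $\E v^2=O(s^4)$, and the error in \eqref{eq:expansion} is in fact $O(s^6)$. Since $\E v=0$,
\[
 I(X;Y)=\tfrac12\E u^2+\tfrac14(\E u^2)^2+\tfrac12\Var\bigl(v-u^2/\sqrt2\bigr)+O(s^6).
\]
This proves the first assertion in \eqref{eq:rigid}. It also gives $\E u^2\le s^2+O(s^6)$ and $\Var(v-u^2/\sqrt2)=O(s^6)$. Therefore $\E(u-sY)^2\le\E u^2-s^2=O(s^6)$, and $v=(u^2-\E u^2)/\sqrt2+O(s^3)$. The other two assertions follow.

Now suppose that $X,Y_1,Y_2$ satisfy the inequalities in Proposition~\ref{prop:ternary}. Then \eqref{eq:rigid} applies to both pairs $(X,Y_k)$, and
\[
 I(X;Y_1|Y_2)=I(X;Y_1,Y_2)-I(X;Y_2)=O(s_2^6).
\]
By Pinsker's inequality, the joint law is within $O(s_2^3)$ of the Markov chain $X-Y_2-Y_1$ with the same two adjacent pair laws. Conditioning \eqref{eq:rigid} for $(X,Y_2)$ on $Y_1$ gives
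\[
 s_1Y_1=s_2\E[Y_2|Y_1]+O(s_2^3),\qquad s_1^2h(Y_1)=s_2^2\E[h(Y_2)|Y_1]+O(s_2^3).
\]
At $Y_1=\sqrt3$, the first two conditional moments of $Y_2$ therefore tend to $\sqrt3\lambda$ and $1+2\lambda^2$. But $y^2\ge\sqrt3\,y$ on the support of $\mu$. Hence $1+2\lambda^2\ge3\lambda$, which is false for $1/2<\lambda<1$. This proves the proposition.

The operational consequence is as follows. Take the progressive network with two one-bit descriptions and $P=0$, and set $s_k=\rho(\epsilon k\log2)$, so that $\lambda=1/\sqrt2$. The Gaussian achieves the distortions $2-2s_k$, by its Markov chain coupling and Lemma~\ref{lem:simulation}. If $\mu$ achieved them too, then selecting a uniformly random coordinate of the codes and passing to a limit would give a coupling excluded by the proposition. Thus $\cD_\gamma(\epsilon,0)\not\subseteq\cD_\mu(\epsilon,0)$ for all small $\epsilon$.

\end{document}
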